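\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\orho}{\overline\rho}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\e}{\varepsilon}
\setlist{noitemsep}

\begin{document}

\title{Sharp integrability of the minimiser of anisotropic Coulomb energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study interaction energies on $\R^d$, $d\ge3$, whose interaction potential is positive, smooth away from the origin, homogeneous of the Coulomb degree $2-d$, and has a positive Fourier transform. Where the confining potential is smooth, the minimiser lies in $L^p_{\rm loc}$ for some $p>2$ which depends on the interaction. Our main result is that nothing better is true. For every $p>2$ there is a finite sum of linear images of the Coulomb potential for which the minimiser fails to be in $L^p$ near a point where the confinement is real-analytic. In particular, minimisers can be unbounded, and so can their force fields. As a consequence, the obstacle problem for elliptic systems with constant coefficients in $\R^3$ has solutions which are not Lipschitz continuous, and $W^{2,2}$ is its optimal regularity in the scale $W^{2,p}$.
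\end{abstract}

\section{Introduction}

Let $d\ge3$. This paper is about the minimiser $\orho$ of
\begin{equation}\label{E}
E:\cP(\R^d)\to(-\infty,\infty],\qquad
E(\rho)=\frac12\iint V(x-y)\,d\rho(y)\,d\rho(x)+\int U\,d\rho .
\end{equation}
Here $\cP(\R^d)$ denotes the probability measures and $U$ confines the mass. The potential $V$ is an \emph{anisotropic Coulomb potential}: it is comparable to $|x|^{2-d}$ and its Fourier transform is comparable to $|\omega|^{-2}$, but it may depend on the direction.

On the real line, Kimura and van Meurs \cite{KvM} described the minimiser in detail when $U$ is convex and $V$ is convex away from a Riesz singularity. Away from barriers it has a H\"older continuous density, and inside its support it is as smooth as the data allow. They leave open what happens in higher dimensions, both for the dimension of $\supp\orho$ and for the regularity of $\orho$, and they point to the anisotropic example of \cite{MRS} as a source of difficulty.

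We determine the local integrability of $\orho$ for anisotropic Coulomb potentials. For each single $V$ it is slightly better than $L^2$ (Theorem \ref{t:pos}). Over the whole class it is no better than $L^2$ (Theorem \ref{t:main}). After recalling where the question arises, we present these two cases in turn and then discuss their scope.

\subsection{Applications}

The regularity of $\orho$ is relevant in three settings.
\begin{itemize}
\item[(A1)] \emph{Particle systems with anisotropic repulsion.} Their study started from the dislocation model in \cite{MRS}. For quadratic $U$ and $\widehat V>0$, the minimiser of an anisotropic Coulomb energy in $\R^3$ is the uniform measure on an ellipsoid \cite{CS,MMRSV}. For general $U$ no formula is available. The best result known to us is due to Bullion-Gauthier and Xiao \cite{BGX}, who prove that minimisers of anisotropic energies are in $L^2$.
\item[(A2)] \emph{Nonlocal obstacle problems.} The potential $V*\orho$ solves an obstacle problem for the operator with symbol $1/\widehat V$. For Coulomb and more singular Riesz repulsion this shows that $\orho$ is bounded \cite{CDM}, and the optimal regularity is known for the fractional Laplacian and for stable operators \cite{CSS,CRS}. All these results use the maximum principle, which $1/\widehat V$ need not satisfy.
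\item[(A3)] \emph{Elliptic systems with a unilateral constraint.} For a scalar equation, solutions of the obstacle problem are in $W^{2,p}$ for all $p$ \cite{BS}, and even in $C^{1,1}$ \cite{Fr}. For the related Signorini problem, the scalar regularity persists for the system of isotropic elasticity \cite{Sch,An}.
\end{itemize}
In each setting one would like to know whether ellipticity alone gives the regularity of the classical case. We show that it does not, already in $\R^3$. Section \ref{s:appl} spells out two consequences.

\subsection{Case 1: a given interaction potential}

\emph{Assumptions on $V$ and $U$}. We assume that
\begin{equation}\label{V}
V\in C^\infty(\R^d\setminus\{0\})\text{ is even and homogeneous of degree }2-d,\qquad
V>0,\quad \widehat V>0\ \text{ on }\R^d\setminus\{0\},
\end{equation}
with $V(0):=\infty$, and that
\begin{equation}\label{U}
U\in C(\R^d),\qquad U(x)\to\infty\quad\text{as }|x|\to\infty .
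\end{equation}
Then $E$ has a unique minimiser $\orho$; see Proposition \ref{p:EL}.

\begin{thm}[Higher integrability]\label{t:pos}
Let $V$ satisfy \eqref{V}. There is an exponent $p_V>2$ with the following property. If $U$ satisfies \eqref{U} and is of class $C^{1,1}$ on an open set $\Omega$, then $\orho$ has on $\Omega$ a density in $L^{p_V}_{\rm loc}(\Omega)$.
\end{thm}

\emph{Comments on Theorem \ref{t:pos}}. The $L^2$ part is in substance the result of \cite{BGX}. We include a short proof because we need a local version. The step from $2$ to $p_V$ is the perturbation argument of Bojarski and Meyers \cite{Bo,Me}.

\subsection{Case 2: the whole class of interaction potentials}

\emph{Sums of Coulomb potentials}. For a symmetric positive definite matrix $A$, let
\[
G_A(x)=c_d(\det A)^{-1/2}\,(x\cdot A^{-1}x)^{\frac{2-d}2}
\]
be the fundamental solution of $-\dive(A\nabla\,\cdot\,)$ on $\R^d$. Let $\cV_d$ be the set of all finite sums $G_{A_1}+\dots+G_{A_N}$ with $N\ge1$. This set is a convex cone, and it contains $(x\cdot Sx)^{(2-d)/2}$ for every positive definite $S$. Its elements are real-analytic away from $0$. They satisfy \eqref{V}, because $\widehat{G_A}(\omega)=(4\pi^2\omega\cdot A\omega)^{-1}$. If $N=1$, then a linear change of variables gives the Coulomb energy, and $\orho$ is locally bounded wherever $U$ is $C^{1,1}$.

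\medskip
\emph{Main result}. For sums the situation is entirely different.

\begin{thm}[Singular minimisers]\label{t:main}
Let $d\ge3$ and $1<\alpha<\frac32$. There exist $V\in\cV_d$ and $U\in W^{2,6}_{\rm loc}(\R^d)$, satisfying \eqref{U} and real-analytic on the unit ball $B_1$, such that
\[
\orho(x)=\rho_0(x_1,x_2,x_3)\qquad\text{on }B_1
\]
for a non-zero function $\rho_0$ on $\R^3$ which is homogeneous of degree $-\alpha$. In particular, for all $r>0$,
\[
\orho\notin L^p(B_r)\qquad\text{whenever }p\ge3/\alpha .
\]
Moreover, $V*\orho$ is not H\"older continuous at $0$ with any exponent larger than $2-\alpha$.
\end{thm}

Since $3/\alpha\to2$ as $\alpha\to\frac32$, no exponent $p>2$ in Theorem \ref{t:pos} works for all $V$, in any dimension $d\ge3$. To our knowledge, no unbounded minimiser was known under \eqref{V} at points where $U$ is smooth.

\medskip
\emph{Outline of the proof of Theorem \ref{t:main}}. The essential case is $d=3$. Put $\kappa=2-\alpha$. We look for a homogeneous measure, carried by many thin cones, whose renormalised potential
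\[
u(x)=\int\big(V(x-y)-V(y)\big)\,d\rho(y)
\]
is non-negative and vanishes $\rho$-almost everywhere. The function $u$ is homogeneous of degree $\kappa$. We regard $V$ as an unknown too.

First, a fixed point theorem reduces the task to inequalities. We have to choose $V$, in dependence on the distribution of mass inside the cones, such that each cone sits at the bottom of a well of $u$.

Second, we construct building blocks. If $V$ is concentrated near a plane $\{\xi=0\}$, then $u$ is close to $s_+\xi_+^\kappa+s_-\xi_-^\kappa$. If the plane misses all cones, then $s_\pm\ge0$. If it passes through one of them, then the term $-V(y)$ allows for either sign, at the price of a repulsion inside that cone. Two planes through the same cone form a thin wedge, and we use them to dig a trench in the graph of $u$ along the axis of the wedge.

Third, we arrange the cones. Each cone is held by trenches and is pushed apart by the wedges which start from it. The gain comes from collinearity, since one trench can hold $n$ cones. We place $n^2$ cones on a grid, and $2n$ further cones on the extensions of its rows and columns. Each of these two families holds the other. We need the ratio $\beta$ of the width of an outer cone to the width of a trench to satisfy $\beta^{\kappa-2}\ll n\ll\beta^{-1-\kappa}$. This is possible exactly if $\kappa>\frac12$, which is the threshold set by Theorem \ref{t:pos}.

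\subsection{Discussion}

\textit{Dimension of the support}. By Theorem \ref{t:pos}, $\supp\orho$ has positive Lebesgue measure in every open set which it meets and on which $U$ is $C^{1,1}$. Hence the singularities in Theorem \ref{t:main} differ in nature from the loss of dimension in \cite{MRS,CS,MMRSV}, which requires that $\widehat V$ is not strictly positive.

\smallskip
\textit{Relation to classical counterexamples}. The examples of Meyers \cite{Me} and De Giorgi \cite{DG} rely on discontinuous coefficients. Here the energy is strictly convex, the interaction is translation invariant, and $U$ is analytic near the singular point. The only rough object is the support of $\orho$, which the problem selects by itself.

\smallskip
\textit{Limitations}. Both theorems are local. Our $U$ is smooth outside the shell $\{1\le|x|\le2\}$, where we cut off the homogeneous solution, but we do not prove that it can be taken smooth there as well; see however Corollary \ref{c:est}. We also do not claim that $U$ can be taken convex. The number $N$ in our construction is very large, and we do not know whether $N=2$ suffices for an unbounded minimiser. The logarithmic case $d=2$ is not covered.

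\smallskip
Section \ref{s:prel} fixes the notation and collects standard results. Sections \ref{s:hom} and \ref{s:plane} carry out the first two parts of the outline. Theorem \ref{t:pos} is proved in Section \ref{s:pos} and Theorem \ref{t:main} in Section \ref{s:main}. Section \ref{s:appl} returns to the applications.

\section{Preliminaries}\label{s:prel}

We use the following symbols.
\begin{center}
\begin{tabular}{ll}
$t_\pm$, $[t]^\kappa$ & $\max\{\pm t,0\}$, and the odd power $t_+^\kappa-t_-^\kappa$\\
$\widehat f(\omega)$ & $\int f(x)e^{-2\pi i\omega\cdot x}\,dx$\\
$B_r$ & open ball of radius $r$ centred at $0$\\
$\Pi$ & the plane $\{x_3=1\}\subset\R^3$, with coordinates $(x_1,x_2)$\\
$\nabla'\xi$ & $(\partial_1\xi,\partial_2\xi)$\\
$\avg_D f$ & mean value of $f$ over a disc $D\subset\Pi$\\
$\|V\|$ & $C^1$-norm of $V$ on the unit sphere
\end{tabular}
\end{center}
Affine functions on $\Pi$ are identified with linear functions on $\R^3$. Thus the constant $1$ on $\Pi$ is the function $x_3$.

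Let $\varphi\ge0$ be a radial mollifier supported in $B_1$, and let $\varphi_r=r^{-d}\varphi(\cdot/r)$. If $V$ satisfies \eqref{V}, then it is comparable to $|x|^{2-d}$, and hence $\varphi_r*V\le CV$. By dominated convergence, every finite measure $\mu\ge0$ satisfies
\begin{equation}\label{ptw}
(\varphi_r*V*\mu)(x)\to(V*\mu)(x)\quad\text{as }r\to0,\qquad\text{provided }(V*\mu)(x)<\infty .
\end{equation}
The same bound yields, for differences $\mu$ of finite non-negative measures of finite energy,
\begin{equation}\label{Pars}
\iint V(x-y)\,d\mu(y)\,d\mu(x)=\int\widehat V\,|\widehat\mu|^2 .
\end{equation}

The next proposition goes back to Frostman; compare \cite{BCLR,MRS}.

\begin{prop}[Characterisation of the minimiser]\label{p:EL}
Under \eqref{V} and \eqref{U}, $E$ has a unique minimiser $\orho$. There is a constant $C$ such that $V*\orho+U\ge C$ a.e., with equality $\orho$-a.e. Conversely, if $E(\rho)<\infty$ and $V*\rho+U\ge C$ everywhere, with equality $\rho$-a.e., then $\rho=\orho$.
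\end{prop}

\begin{proof}
Existence follows from the direct method. If $E(\rho)$ and $E(\mu)$ are finite, then
\begin{equation}\label{expand}
E(\mu)-E(\rho)=\int(V*\rho+U)\,d(\mu-\rho)+\frac12\int\widehat V\,|\widehat\mu-\widehat\rho|^2 .
\end{equation}
Hence $\rho$ is a minimiser if and only if the first term on the right is non-negative for all such $\mu$, and then it is the only one. The necessary conditions follow by taking for $\mu$ normalised restrictions of $\orho$ and of the Lebesgue measure.
\end{proof}

\begin{prop}[Singular integrals {\cite[Chap.~II, III, V]{St}}]\label{p:CZ}
Let $V$ satisfy \eqref{V} and let $1<p<\infty$. If $f\in L^p(\R^d)$ has compact support, then $V*f\in W^{2,p}_{\rm loc}$ and $-\Delta(V*f)=Tf$, where $T$ is the Fourier multiplier with the smooth, $0$-homogeneous symbol $4\pi^2|\omega|^2\widehat V(\omega)$. The operator $T$ is bounded on $L^p$. It is the sum of a multiple of the identity and a singular integral whose kernel is $O(|x|^{-d})$. Finally, convolution with $|x|^{1-d}$ maps $L^2$ to $L^{2d/(d-2)}$.
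\end{prop}

\begin{thm}[Fixed points \cite{Fan,Gl}]\label{t:fix}
Let $S$ be a non-empty, compact, convex subset of a locally convex Hausdorff space. Let $F$ be a set-valued map from $S$ to itself with closed graph and non-empty convex values. Then $s\in F(s)$ for some $s\in S$.
\end{thm}

\section{Homogeneous measures and their potentials}\label{s:hom}

In Sections \ref{s:hom}, \ref{s:plane} and \ref{s:main} we fix $\kappa\in(\frac12,1)$. The positive constants $c$ and $C$ in these sections depend only on $\kappa$ and may change from line to line.

Let $V\ge0$ be even, homogeneous of degree $-1$, and $C^1$ away from the origin of $\R^2$ or $\R^3$. The renormalised potential of the ray through $y\ne0$ is
\[
K_V(x,y):=\int_0^\infty\big(V(x-ty)-V(ty)\big)\,t^\kappa\,dt .
\]
It is linear in $V$, and homogeneous of degree $\kappa$ in $x$ and of degree $-1-\kappa$ in $y$.

\begin{lem}\label{l:K}
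For $|x|=|y|=1$,
\begin{equation}\label{Kbd}
-C\|V\|\le K_V(x,y)\le C\|V\|\big(1+\big|\log|x-y|\big|\big).
\end{equation}
Both $K_V$ and $\nabla_xK_V$ are continuous on $\{x\notin[0,\infty)y\}$. If $V>0$, then $K_V$ is continuous on $\{x\ne0,\ y\ne0\}$ with values in $(-\infty,\infty]$.
\end{lem}

\begin{proof}
For $t\ge2$ the integrand and its gradient in $x$ are bounded by $C\|V\|t^{\kappa-2}$. On $(0,2)$ the term $V(ty)t^\kappa=V(y)t^{\kappa-1}$ is integrable, and $0\le V(x-ty)\le\|V\|/|x-ty|$. This gives \eqref{Kbd} and the continuity off the ray. If $V>0$, then by Fatou's lemma $K_V\to\infty$ as $(x,y)$ approaches a pair with $x\in(0,\infty)y$.
\end{proof}

For $0\le m\in C^\infty(S^2)$ we consider the superposition of planes
\[
V_m(x):=\int_{S^2}\delta_0(\omega\cdot x)\,m(\omega)\,d\omega=\frac1{|x|}\int_{S^2\cap x^\perp}m ,
\]
where $\delta_0$ is the Dirac measure on $\R$.

\begin{lem}[Approximation by sums of Coulomb potentials]\label{l:dense}
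For every $\e>0$ there is $V\in\cV_3$ with $V\ge V_m$ and $\|V-V_m\|\le\e$.
\end{lem}

\begin{proof}
As $h\downarrow0$, the measures $d\mu_h=(2|\log h|)^{-1}(\omega_3^2+h^2)^{-1/2}\,d\omega$ on $S^2$ converge weakly to the arc length on the equator. Set
\[
V^h(x):=\frac1{2|\log h|}\int_{S^2}\big((\omega\cdot x)^2+h^2|x|^2\big)^{-1/2}\,m(\omega)\,d\omega .
\]
For $R\in SO(3)$ we have $V^h(Re_3)=\int m(R\omega)\,d\mu_h(\omega)$. Since $m$ is smooth, this converges to $V_m(Re_3)$ in $C^1(SO(3))$, and thus $\|V^h-V_m\|\to0$. For fixed $h$ the integrand of $V^h$ is smooth on $S^2\times S^2$, so its Riemann sums converge to $V^h$ in $\|\cdot\|$. Adding a small multiple of $1/|x|$ to such a sum gives $V$.
\end{proof}

Next we describe the measures. Let $Z\subset\Pi$ be a finite set. For $a\in Z$ let $D_a\subset\Pi$ be a closed disc with centre $a$ and radius $r_a$, and assume that these discs are disjoint. For $0<\vartheta<1$ let $D_a^\vartheta$ be the concentric disc of radius $\vartheta r_a$. The set
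\[
\cG:=\Big\{g=\sum_{a\in Z}g_a\ :\ g_a\in\cP(D_a)\Big\}
\]
is convex and weakly compact. For $g\in\cG$ and $V\in\cV_3$ we define a measure $\rho_g$ on $\R^3$ and its potential by
\[
\int f\,d\rho_g:=\iint_0^\infty f(ty)\,t^\kappa\,dt\,dg(y),\qquad
u_g^V(x):=\int K_V(x,y)\,dg(y).
\]
Then $\rho_g(rS)=r^{1+\kappa}\rho_g(S)$ for Borel sets $S$, and $u^V_g$ is homogeneous of degree $\kappa$. For $x\in B_R$,
\begin{equation}\label{split}
u_g^V(x)=V*(1_{B_R}\rho_g)(x)-\int_{B_R}V\,d\rho_g+\int_{\R^3\setminus B_R}\big(V(x-y)-V(y)\big)\,d\rho_g(y),
\end{equation}
and the last two terms are smooth on $B_R$. In particular, $-\dive(A\nabla u_g^{G_A})=\rho_g$ on $\R^3$.

\begin{defn}
An \emph{admissible field} is a map $g\mapsto u_g=\sum_{j=1}^Jc_j(g)\,u_g^{V_j}$, where $J\ge1$, $V_j\in\cV_3$, and the functions $c_j:\cG\to(0,\infty)$ are weakly continuous.
\end{defn}

Sums and positive multiples of admissible fields are admissible. For each fixed $g$ we have $u_g=u_g^V$ for some $V\in\cV_3$.

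\begin{prop}[Reduction to inequalities]\label{p:fix}
Let $u$ and $u^a$, $a\in Z$, be admissible fields, and let $\tau_*>0$. For $\tau\in[0,\tau_*]^Z$ put $u_{g,\tau}:=u_g+\sum_a\tau_au^a_g$. Assume that for all $g$ and $\tau$ the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\tau_a=0$, then $\avg_{D_a^\vartheta}u_{g,\tau}<0$.
\item If $\tau_a=\tau_*$, then $u_{g,\tau}>0$ on $D_a$.
\item If $\avg_{D_a^\vartheta}u_{g,\tau}\ge0$ for all $a$, then $u_{g,\tau}>0$ outside the closed cones over the discs $D_a$.
\end{enumerate}
Then there are $V\in\cV_3$ and $g\in\cG$ such that
\begin{equation}\label{goal}
u_g^V\ge0\ \text{ on }\R^3,\qquad u_g^V=0\quad\rho_g\text{-a.e.},\qquad u_g^V\not\equiv0 .
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1: a truncated problem}. For $k\in\mathbb N$ define $u^{(k)}_{g,\tau}$ by replacing each kernel $K_{V_j}$ in $u_{g,\tau}$ by $\min\{K_{V_j},k\}$. By Lemma \ref{l:K}, $u^{(k)}_{g,\tau}(x)$ is jointly continuous in $g$, $\tau$ and $x\in\bigcup_aD_a$. To $(g,\tau)$ we assign the set of all $(g',\tau')$ such that, for every $a$,
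\[
g_a'\text{ minimises }\int u^{(k)}_{g,\tau}\,dg'_a\text{ on }\cP(D_a),\qquad
\tau_a'\text{ minimises }\tau'_a\min_{D_a}u^{(k)}_{g,\tau}\text{ on }[0,\tau_*].
\]
Theorem \ref{t:fix} provides a fixed point $(g^k,\tau^k)$. Set
\[
m_a^k:=\min_{D_a}u^{(k)}_{g^k,\tau^k}=\int u^{(k)}_{g^k,\tau^k}\,dg_a^k .
\]
Since a minimum is at most a mean value, \eqref{Kbd} shows that $m_a^k$ is bounded in $k$. Along a subsequence, $(g^k,\tau^k,m^k)\to(g,\tau,m)$. In the limit, $m_a>0$ implies $\tau_a=0$, and $m_a<0$ implies $\tau_a=\tau_*$.

\textit{Step 2: the limit}. For $l\le k$ we have $\int u^{(l)}_{g^k,\tau^k}\,dg^k_a\le m^k_a$. We let $k\to\infty$ and then $l\to\infty$. Furthermore, for each disc $D\subset D_a$ we have $\avg_Du_{g^k,\tau^k}\ge m_a^k$, and $y\mapsto\avg_DK_{V_j}(\cdot,y)$ is continuous by Lemma \ref{l:K}. We obtain
\[
\int u_{g,\tau}\,dg_a\le m_a\le\avg_Du_{g,\tau}\qquad\text{for all discs }D\subset D_a .
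\]
Now (i) excludes $m_a>0$ and (ii) excludes $m_a<0$. Hence $m_a=0$, and $u_{g,\tau}\ge0$ a.e.\ on $D_a$. By (iii), $u_{g,\tau}>0$ outside the cones. Write $u_{g,\tau}=u_g^V$ with $V\in\cV_3$. This function is non-negative a.e.\ on $\R^3$, and therefore everywhere by \eqref{split} and \eqref{ptw}. Since $\int u^V_g\,dg\le0$, it vanishes $g$-a.e., and by homogeneity $\rho_g$-a.e.
\end{proof}

\section{Potentials which depend on a single linear function}\label{s:plane}

We keep the discs $D_a$ and the number $\vartheta$ fixed. The following lemma provides the building blocks.

\begin{lem}[A plane through one disc]\label{l:plane}
There is $\e_0>0$, depending only on $\kappa$, with the following property. Let $a\in Z$ and $\delta:=8r_a$. Let $\xi$ and $\sigma$ be linear functions with
\[
\xi(a)=0,\qquad\tfrac12\le|\nabla'\xi|\le2,\qquad\sigma(a)=1,\qquad r_a|\nabla'\sigma|\le\tfrac1{100}.
\]
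Assume that
\begin{equation}\label{miss}
|\xi|\ge5\delta|\sigma|\ \text{ on }D_b\text{ for all }b\ne a,\qquad
\sum_{b\ne a}\max_{D_b}|\delta/\xi|^{1+\kappa}\le\e_0 .
\end{equation}
For $s=(s_+,s_-)\in\R^2\setminus\{0\}$ put
\[
f:=s_+\xi_+^\kappa+s_-\xi_-^\kappa,\qquad e:=\delta|\sigma|\,\big(|\xi|+\delta|\sigma|\big)^{\kappa-1},
\]
with $e:=0$ where $\sigma=0$. Then for every $\e>0$ there is an admissible field $u$ such that, for all $g\in\cG$, $x\in\R^3$ and $b\in Z$,
\begin{align}
u_g(x)&\ge f(x)-C|s|\,e(x)-\e|x|^\kappa,\label{low}\\
\avg_{D_b^\vartheta}(u_g-f)&\le C|s|\,(1+|\log\vartheta|)\max_{D_b}e+\e.\label{up}
\end{align}
\end{lem}

\begin{proof}
\textit{Step 1: three kernels on $\R^2$}. Fix non-zero functions $\psi_0,\psi_+,\psi_-\in C_c^\infty(-3,3)$ with values in $[0,1]$ such that
\[
\psi_0=1\text{ on }[-1,1],\qquad\supp\psi_+\subset(-3,-2),\qquad\supp\psi_-\subset(2,3).
\]
For $i\in\{0,+,-\}$ and $z\in\R^2\setminus\{0\}$ set
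\begin{equation}\label{vi}
v_i(z):=\frac{\psi_i(z_1/z_2)}{|z_2|}=\int\psi_i(h)\,\delta_0(z_1-hz_2)\,dh ,
\end{equation}
with $v_i=0$ where $z_2=0$. These functions are smooth, even and homogeneous of degree $-1$. Suppose that $w_1-hw_2\ne0$ for all $h\in\supp\psi_i$, and that $z$ is not parallel to $w$. Then $v_i(w)=0$, and the substitution $t=(z_1-hz_2)/(w_1-hw_2)$ gives
\begin{equation}\label{form}
K_{v_i}(z,w)=\int\Big(\frac{z_1-hz_2}{w_1-hw_2}\Big)_+^\kappa\,\frac{\psi_i(h)\,dh}{|w_1-hw_2|}.
\end{equation}
We need two ranges of $w$, namely
\[
W_{\rm in}:=\{|w_1|\le\tfrac12w_2,\ \tfrac12\le w_2\le2\},\qquad
W_{\rm out}:=\{|w_1|\ge4|w_2|,\ w\ne0\}.
\]
Let $k_i(z,w)$ be $K_{v_i}(z,w)$ for $w\in W_{\rm in}$, and the right-hand side of \eqref{form} for $w\in W_{\rm out}$. Write
\[
k_i(z,w)=k_i^+(w)\,(z_1)_+^\kappa+k_i^-(w)\,(z_1)_-^\kappa+R_i(z,w),\qquad k_i^\pm(w):=k_i\big((\pm1,0),w\big),
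\]
and put $e_0(z):=|z_2|(|z_1|+|z_2|)^{\kappa-1}$. By homogeneity, $R_i(z,w)=k_i(z,w)-k_i((z_1,0),w)$.

Let $w\in W_{\rm out}$. For $|h|\le3$ we have $|w_1-hw_2|\ge|w_1|/4$ and $|(z_1-hz_2)_\pm^\kappa-(z_1)_\pm^\kappa|\le Ce_0(z)$. Hence
\begin{equation}\label{out}
0\le k_i^\pm(w)\le C|w_1|^{-1-\kappa},\qquad|R_i(z,w)|\le C|w_1|^{-1-\kappa}e_0(z).
\end{equation}

Let $w\in W_{\rm in}$. The sector $\{|z_1|\ge|z_2|\}$ stays away from the ray through $w$. Thus $|\nabla_zk_i|\le C|z|^{\kappa-1}$ there, by Lemma \ref{l:K}. On the complementary sector $e_0(z)$ is comparable to $|z|^\kappa$, and we use \eqref{Kbd}. With $z\wedge w:=z_1w_2-z_2w_1$, this yields
\begin{equation}\label{in}
-Ce_0(z)\le R_i(z,w)\le Ce_0(z)\cdot
\begin{cases}1&\text{if }|z_1|\ge|z_2|,\\[2pt]
1+\log_+\dfrac{|z|}{|z\wedge w|}&\text{otherwise.}\end{cases}
\end{equation}
Since $\psi_0(w_1/w_2)=1$,
\[
k_0^\pm(w)=\frac1{w_2}\int_0^\infty\Big[\psi_0\Big(\frac{tw_1\mp1}{tw_2}\Big)-1\Big]\,t^{\kappa-1}\,dt .
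\]
The bracket is non-positive, and it equals $-1$ for small $t$. For $i=\pm$ formula \eqref{form} applies. We find that, on $W_{\rm in}$,
\begin{equation}\label{signs}
k_0^\pm\in[-C,-c],\qquad k_+^+,\,k_-^-\in[c,C],\qquad k_+^-=k_-^+=0 .
\end{equation}

\textit{Step 2: the coefficients}. Let $Lx:=(\xi(x)/\delta,\sigma(x))$. This linear map has rank two. It sends $D_a$ into the interior of $W_{\rm in}$, and the other discs into the interior of $W_{\rm out}$. The numbers
\[
\bar k_i^\pm(g):=\int k_i^\pm(Ly)\,dg(y)
\]
depend continuously on $g$. By \eqref{miss} and \eqref{out} they satisfy \eqref{signs} up to errors of size $C\e_0$. Take $c_0:=C_0|s|\delta^\kappa$, where the constant $C_0$ is so large that both numbers $\delta^\kappa s_\pm-c_0\bar k_0^\pm$ lie in $[|s|\delta^\kappa,C|s|\delta^\kappa]$. If $\e_0$ is small, then by Cramer's rule the two equations
\begin{equation}\label{coef}
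c_+\bar k_+^\pm+c_-\bar k_-^\pm=\delta^\kappa s_\pm-c_0\bar k_0^\pm
\end{equation}
have a solution $c_+(g),c_-(g)\in(0,C|s|\delta^\kappa]$, which is continuous in $g$. By \eqref{coef},
\begin{equation}\label{model}
\sum_ic_i(g)\int k_i(Lx,Ly)\,dg(y)=f(x)+\sum_ic_i(g)\int R_i(Lx,Ly)\,dg(y).
\end{equation}

We check that the left-hand side of \eqref{model} satisfies \eqref{low} and \eqref{up} with $\e=0$. Note that $\delta^\kappa e_0(Lx)=e(x)$. Hence \eqref{low} follows from \eqref{miss}, \eqref{out} and \eqref{in}. So does \eqref{up} for $b\ne a$, because the first case in \eqref{in} applies on $D_b$. Let $b=a$ and $w\in W_{\rm in}$. On $D_a$ we have $|Lx|\le2$, and $x\mapsto Lx\wedge w$ is affine with
\[
|\nabla'(Lx\wedge w)|=\big|w_2\nabla'\xi/\delta-w_1\nabla'\sigma\big|\ge\Big(\frac1{32}-\frac1{100}\Big)\frac1{r_a}.
\]
Therefore the logarithm in \eqref{in} has mean value at most $C(1+|\log\vartheta|)$ over $D_a^\vartheta$. This gives \eqref{up} for $b=a$.

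\textit{Step 3: passage to $\cV_3$}. Let $\nu$ be a probability measure on $SO(3)$ with a smooth density, supported close to the identity. Set
\[
\tilde V_i(x):=\int v_i(LOx)\,d\nu(O).
\]
By \eqref{vi}, $\tilde V_i=V_{m_i}$ for a smooth $m_i\ge0$. Let $y\in\bigcup_bD_b$ and let $x$ not be parallel to $y$. Then $LOx$ is not parallel to $LOy$ for a.e.\ $O$, and $|LOy|$ is bounded away from zero. By Tonelli's theorem,
\[
K_{\tilde V_i}(x,y)=\int k_i(LOx,LOy)\,d\nu(O).
\]
The properties of $L$ used in Step 2 persist for $LO$, with slightly worse constants, if $O$ is close to the identity. The functions $k_i^\pm(w)(z_1)_\pm^\kappa$ and $e_0(z)$ are continuous. Replacing $LO$ by $L$ in these functions therefore causes an error $o(1)|x|^\kappa$ as $\supp\nu$ shrinks, uniformly in $y$. Thus, with the same coefficients $c_i(g)$, the estimates of Step 2 hold for the kernels $K_{\tilde V_i}$ with an extra error $\e/2$.

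Finally, Lemma \ref{l:dense} provides $V_i\in\cV_3$ with $V_i-\tilde V_i\ge0$ and $\|V_i-\tilde V_i\|$ as small as we like. By \eqref{Kbd} applied to $V_i-\tilde V_i$, this costs at most another $\e/2$ in \eqref{low} and \eqref{up}. The lower bound on $K_{V_i}(x,y)$ extends to parallel $x$ and $y$ by Lemma \ref{l:K}. We conclude by setting $u_g:=\sum_ic_i(g)\,u_g^{V_i}$.
\end{proof}

\begin{lem}[A plane which misses all discs]\label{l:const}
For every $\e>0$ there is an admissible field $u$ such that, for all $g$, $x$ and $b$,
\[
u_g(x)\ge(x_3)_+^\kappa-\e|x|^\kappa,\qquad\avg_{D_b^\vartheta}u_g\le1+\e .
\]
\end{lem}

\begin{proof}
Let $m\ge0$ be smooth, with integral $1/|Z|$ and support close to $e_3$. For $y\in\bigcup_bD_b$ we have $V_m(y)=0$. If $x$ is not parallel to $y$, then
\[
K_{V_m}(x,y)=\int_{S^2}(\omega\cdot x)_+^\kappa\,(\omega\cdot y)^{-1-\kappa}\,m(\omega)\,d\omega .
\]
As $\supp m$ shrinks to $e_3$, this equals $(x_3)_+^\kappa/|Z|+o(1)|x|^\kappa$. We pass to $\cV_3$ as at the end of the previous proof.
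\end{proof}

\section{Proof of Theorem \ref{t:pos}}\label{s:pos}

By Proposition \ref{p:EL}, Theorem \ref{t:pos} is a consequence of the following local statement.

\begin{prop}\label{p:loc}
Let $V$ satisfy \eqref{V}. There is $p_V>2$ with the following property. Let $\rho\ge0$ be a finite measure and let $U\in C^{1,1}_{\rm loc}(\Omega)$. Assume that $u:=V*\rho+U$ satisfies $u\ge0$ a.e.\ and $u=0$ $\rho$-a.e.\ in $\Omega$. Then $\rho\in L^{p_V}_{\rm loc}(\Omega)$.
\end{prop}

\begin{proof}
Fix $0\le\chi\in C_c^\infty(\Omega)$. In this proof $C$ may depend on all the data, but not on $r$.

\textit{Step 1: $\chi\rho\in L^2$}. Put $W_r:=(V-\varphi_r*V)/r^2$. Then $|W_r|\le Cr^{-2}V$, and $|W_r(x)|\le C|x|^{-d}$ for $|x|\ge2r$ by Taylor's formula. Hence $|x|^2|W_r(x)|\le CV(x)$ for all $x\ne0$. For small $r$ and $\rho$-a.e.\ $x\in\supp\chi$ we have $u(x)=0\le(\varphi_r*u)(x)$, and thus
\[
(W_r*\rho)(x)\le r^{-2}(\varphi_r*U-U)(x)\le C .
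\]
Moreover, $V*\rho=-U$ is bounded $\rho$-a.e.\ on $\supp\chi$. By symmetry,
\begin{align*}
\iint W_r(x-y)\chi(x)\chi(y)\,d\rho\,d\rho
&=\int\chi^2\,(W_r*\rho)\,d\rho-\frac12\iint W_r(x-y)\big(\chi(x)-\chi(y)\big)^2\,d\rho\,d\rho\\
&\le C+C\int_{\supp\chi}V*\rho\,d\rho\le C .
\end{align*}
By \eqref{Pars}, the left-hand side equals $\int r^{-2}(1-\widehat\varphi(r\omega))\,\widehat V\,|\widehat{\chi\rho}|^2\,d\omega$. The first factor is non-negative and tends to a positive multiple of $|\omega|^2$. Since $|\omega|^2\widehat V$ is bounded from below, Fatou's lemma gives $\chi\rho\in L^2$. As $\chi$ is arbitrary, $\rho\in L^2_{\rm loc}(\Omega)$.

\textit{Step 2: $\chi\rho\in L^{p_V}$}. By Proposition \ref{p:CZ}, $u\in W^{2,2}_{\rm loc}(\Omega)$. It vanishes a.e.\ on $S:=\{\chi\rho>0\}$, and therefore $\Delta u=0$ a.e.\ on $S$. Take $\tilde\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\supp\chi$. Then $T(\tilde\chi\rho)$ is bounded on $S$. The commutator of $T$ and $\chi$ has a kernel of size $O(|x-y|^{1-d})$. Hence
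\[
f:=1_S\,T(\chi\rho)\in L^q,\qquad q:=\frac{2d}{d-2}.
\]
Let $\Lambda$ be the maximum of the symbol of $T$. This symbol is bounded from below, so $I-T/\Lambda$ has norm less than $1$ on $L^2$. By the Riesz--Thorin theorem the same holds on $L^{p_V}$ for some $p_V\in(2,q]$ which depends only on $V$. Now
\[
\chi\rho=1_S\,(I-T/\Lambda)(\chi\rho)+f/\Lambda .
\]
The Neumann series for this equation converges both in $L^2$ and in $L^{p_V}$, which proves the claim.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

The proof has two parts. The main one is the construction of a homogeneous solution in $\R^3$ without confinement (Proposition \ref{p:cone}). Afterwards we add variables and cut this solution off.

\begin{prop}[A homogeneous solution]\label{p:cone}
For every $\kappa\in(\frac12,1)$ there are discs $D_a$, a measure $g\in\cG$ and a potential $V\in\cV_3$ which satisfy \eqref{goal}.
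\end{prop}

The profile of a trench is given by the function
\[
\Phi(\lambda,\ell):=[\lambda+\ell]^\kappa+[\lambda-\ell]^\kappa,\qquad\lambda,\ell\in\R .
\]
It is odd and H\"older continuous in $\lambda$, uniformly in $\ell$. As $|\ell|\to\infty$ it tends to $0$, locally uniformly in $\lambda$. For $\lambda>0$ it is strictly decreasing in $|\ell|$, and $\partial_\ell^2\Phi(\lambda,0)<0$. Hence
\begin{gather}
-2\lambda_-^\kappa\le\Phi(\lambda,\ell)\le2\lambda_+^\kappa,\label{Phi1}\\
c\min\{\ell^2,1\}\le2\lambda^\kappa-\Phi(\lambda,\ell)\le C\ell^2\qquad\text{for }1\le\lambda\le5.\label{Phi2}
\end{gather}

\begin{proof}[Proof of Proposition \ref{p:cone}]
We verify the assumptions of Proposition \ref{p:fix}. The parameters are chosen in the following order: first $\eta$ and $\vartheta$, which depend only on $\kappa$; then a large integer $n$; then $\Theta$ and $\Lambda$; and finally the width $\theta$ of the trenches. The symbol $o(1)$ refers to $\theta\to0$ with all other parameters fixed, and is uniform in $g$ and $\tau$.

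Fix $\eta\in(0,\frac12)$ with $(16\eta)^{1+\kappa}\le\e_0/2$, and set
\[
\beta:=n^{-2/3},\qquad M:=n^{(7-2\kappa)/6},\qquad\tau_*:=2M .
\]
Since $\kappa>\frac12$,
\begin{equation}\label{scales}
n\beta^{1+\kappa}\to0,\qquad\frac Mn\to0,\qquad\frac{\beta^\kappa}{M\beta^2}\to0\qquad\text{as }n\to\infty .
\end{equation}
We also put $\gamma:=2\cdot3^\kappa-6^\kappa>0$ and $t_0:=2\cdot6^\kappa+\gamma=4\cdot3^\kappa-\gamma$.

\smallskip
\textit{Step 1: the discs}. In the coordinates of $\Pi$, let
\[
X:=\{(i/n,j/n):1\le i,j\le n\},\qquad Q:=[-4,\tfrac32]^2,\qquad Q':=(-5,2)^2 .
\]
By \emph{grid lines} we mean the $n$ horizontal and the $n$ vertical lines which meet $X$. We choose a set $Y$ of $2n+4$ points. On each grid line we take one point whose free coordinate lies in $(-4,-3)$. On each side of $Q$ we take one point whose free coordinate lies in $(-3,-2)$, and we call these four points \emph{hubs}. We pick the points one at a time. Each new point avoids all lines spanned by two points of $X$ or earlier points of $Y$, except for its own grid line. With $Z:=X\cup Y$ we obtain:
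\begin{equation}\label{generic}
\text{three collinear points of $Z$ which are not all in $X$ lie on a grid line.}
\end{equation}
Note that $2\le|a-b|\le7$ for $a\in X$ and $b\in Y$, and that no hub lies on a grid line. The radii of the discs are
\[
r_a:=\beta_a\theta,\qquad\text{where }\beta_a:=\eta\ \text{ for }a\in X\quad\text{and}\quad\beta_a:=\beta\ \text{ for }a\in Y .
\]
For small $\theta$ the discs are disjoint.

\smallskip
\textit{Step 2: the wedges}. A \emph{wedge} consists of an apex $a\in Z$, a weight $\mu>0$, and linear functions $\lambda,\ell,\sigma$ with $\lambda(a)=\ell(a)=0$, $\sigma(a)=1$ and $|\nabla'\ell|=1$. Its \emph{axis} is the line $\{\ell=0\}$ in $\Pi$. We use two families.
\begin{itemize}
\item \emph{Heavy wedges}, one for each grid line. If $b\in Y$ lies on a horizontal grid line, then we take the apex $b$ and, on $\Pi$,
\[
\lambda=x_1-b_1,\qquad\ell=x_2-b_2,\qquad\sigma=1,\qquad\mu=1 .
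\]
For vertical grid lines we exchange the two coordinates. Then $3<\lambda<5$ on $X$, and $\lambda<6$ on $Q'$.
\item \emph{Light wedges}. For $b\in Y$ let $X_b$ be the set of points of $X$ which do not share a grid line with $b$. For each $a\in X_b$ we take a wedge ``from $a$ to $b$''. Its apex is $a$, its axis passes through $b$, and on $\Pi$
\[
\lambda=\frac{(x-a)\cdot(b-a)}{|b-a|^2},\qquad\sigma=1-\lambda,\qquad\mu=\frac M{|X_b|}.
\]
Thus $\lambda(b)=1$ and $\sigma(b)=0$, and $|\lambda|,|\sigma|\le C$ on $Q'$.
\end{itemize}
By \eqref{generic}, the axis of the light wedge from $a$ to $b$ contains no further point of $Z$. In particular, the axes of two light wedges to the same point $b$ meet only at $b$. Since $|X_b|\ge n^2-n$, it follows that
\begin{equation}\label{light}
\text{the light wedges whose axes contain a given point of $\Pi\setminus Y$ have total weight }\le CM/n .
\end{equation}

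For each wedge we want to produce the trench
\[
-\mu\,\Phi(\lambda,\ell/\theta)=-\mu\theta^{-\kappa}\big([\theta\lambda+\ell]^\kappa+[\theta\lambda-\ell]^\kappa\big).
\]
To this end we apply Lemma \ref{l:plane} at the apex, once for each of $\xi=\theta\lambda\pm\ell$, with $s=\mu\theta^{-\kappa}(-1,1)$ and $\e=\theta$. We have to check \eqref{miss}; the other assumptions are clear for small $\theta$. On discs whose centre is not on the axis, $|\xi|$ is bounded from below while $\delta=O(\theta)$. These discs contribute $o(1)$. For a heavy wedge there remain $n$ discs with centres in $X$. On them $\xi\ge2\theta$, whereas $\delta=8\beta\theta$. By \eqref{scales}, condition \eqref{miss} holds if $n$ is large. For a light wedge to $b$ there remains only $D_b$. On it $\xi\ge\theta/2$ and $\sigma=O(\theta)$, whereas $\delta=8\eta\theta$. Hence \eqref{miss} holds by the choice of $\eta$.

For a wedge with apex $a$, the two error terms $|s|e$ from Lemma \ref{l:plane} add up to at most $C\mu e_\theta$, where
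\[
e_\theta:=\sum_\pm\beta_a|\sigma|\,\big(|\lambda\pm\ell/\theta|+\beta_a|\sigma|\big)^{\kappa-1}\le2\,(\beta_a|\sigma|)^\kappa .
\]
As $\theta\to0$, both $e_\theta$ and $\Phi(\lambda,\ell/\theta)$ tend to $0$ locally uniformly on $\{\ell\ne0\}$.

\smallskip
\textit{Step 3: the background}. Let
\[
q_1=x_1-\tfrac32x_3,\qquad q_2=x_2-\tfrac32x_3,\qquad q_3=-x_1-4x_3,\qquad q_4=-x_2-4x_3 .
\]
The function $q:=\sum_j(q_j)_+^\kappa$ vanishes precisely on the closed cone over $Q$. Each $q_j$ vanishes at one hub and is negative on the rest of $Z$.

For $a\in Z$ choose a hub $o\ne a$, and let $q_j(o)=0$. Put $\lambda_a:=q_j/q_j(a)$, let $\ell_a$ vanish at $o$ and $a$ with $|\nabla'\ell_a|=1$, and define
\[
\Psi_a:=\Phi(\lambda_a,\ell_a/\Theta).
\]
Then $\Psi_a(a)=2$ and $\Psi_a(o)=0$. By \eqref{Phi1}, $\Psi_a\ge-2|q_j(a)|^{-\kappa}q$. By \eqref{generic}, $\ell_a$ has no zero in $Z\setminus\{a,o\}$. We can therefore fix $\Theta>0$ so small that
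\begin{equation}\label{cross}
\tau_*\sum_{b\ne a}\Psi_b(a)\le\gamma/4\qquad\text{for all }a\in Z,
\end{equation}
and that the functions $\Theta\lambda_a\pm\ell_a$ have no zero in $Z\setminus\{o\}$ and have gradients of length in $[\frac12,2]$. The background is
\[
H_\tau:=t_0\,(x_3)_+^\kappa+\Lambda q+\sum_{a\in Z}\tau_a\Psi_a .
\]

Apart from its first term, $H_\tau$ is a combination of functions $\xi_\pm^\kappa$ in which $\xi$ vanishes at one hub and nowhere else on $Z$. Neither these $\xi$ nor their coefficients depend on $\theta$. For small $\theta$, Lemma \ref{l:plane} applies to them with $\sigma=x_3$ and $\e=\theta$, and all errors are $O(\theta^\kappa)$. For the first term we use Lemma \ref{l:const} with $\e=\theta$.

Let $u^a$ be the admissible field obtained for $\Psi_a$. Let $u$ be the sum of the fields obtained for the other terms of $H_\tau$ and for all wedges. Then
\begin{align}
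u_{g,\tau}(x)&\ge H_\tau(x)-\sum\mu\,\big(\Phi(\lambda,\ell/\theta)+Ce_\theta\big)(x)-o(1)|x|^\kappa,\label{Low}\\
\avg_{D_a^\vartheta}u_{g,\tau}&\le\max_{D_a^\vartheta}\Big(H_\tau-\sum\mu\,\Phi(\lambda,\ell/\theta)\Big)+C(1+|\log\vartheta|)\sum\mu\max_{D_a}e_\theta+o(1),\label{Up}
\end{align}
where the sums run over all wedges.

On $S^2$ the sum in \eqref{Low} is bounded independently of $\theta$. On the compact set $\Sigma\subset S^2$ of points outside the open cone over $Q'$, the function $q$ is bounded away from zero. Hence we can fix $\Lambda$ so large that, for all $g$ and $\tau$ and all small $\theta$,
\begin{equation}\label{outside}
H_\tau\ge t_0\ \text{ on }\Pi,\qquad u_{g,\tau}\ge1\ \text{ on }\Sigma .
\end{equation}

\smallskip
\textit{Step 4: $u_{g,\tau}$ away from $Z$}. Let $x_*\in Q'\setminus Z$, and let $x\to x_*$ in $\Pi$ and $\theta\to0$. In \eqref{Low} only the wedges whose axes contain $x_*$ contribute in the limit. Since grid lines meet only in $X$, at most one of them is heavy. By \eqref{Phi1}, \eqref{light} and \eqref{outside},
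\begin{equation}\label{far}
\liminf u_{g,\tau}(x)\ge t_0-2\cdot6^\kappa-C\beta^\kappa-CM/n\ge\gamma/2 ,
\end{equation}
provided that $n$ is large.

\smallskip
\textit{Step 5: $u_{g,\tau}$ near $Z$}. Let $a\in Z$. We write $\sum'$ for the sum over the wedges whose axes contain $a$, and define
\[
F_a(\zeta):=\sum\nolimits'\mu\,\Phi\big(\lambda(a),\nabla'\ell\cdot\zeta\big)\quad(\zeta\in\R^2),\qquad
\e_a:=\sum\nolimits'\mu\,\big(\beta_{\rm apex}\,|\sigma(a)|\big)^\kappa .
\]
Thus $-F_a$ is the well at $a$, and $\e_a$ measures the errors there. The functions $H_\tau$ are equicontinuous. Hence \eqref{Low} and \eqref{Up} give
\begin{align}
u_{g,\tau}(x)&\ge H_\tau(a)-F_a\big((x-a)/\theta\big)-C\e_a-o(1)\qquad\text{as $\theta\to0$ and $x\to a$ in $\Pi$},\label{Low2}\\
\avg_{D_a^\vartheta}u_{g,\tau}&\le H_\tau(a)-\min_{|\zeta|\le\vartheta\beta_a}F_a(\zeta)+C(1+|\log\vartheta|)\,\e_a+o(1).\label{Up2}
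\end{align}
In \eqref{Low2} no bound on $|x-a|/\theta$ is needed, because $\Phi$ is continuous in $\lambda$ uniformly in $\ell$.

Let $a\in X$. The sum $\sum'$ contains two heavy wedges with orthogonal axes, and the light wedges with apex $a$. The latter have $\lambda(a)=0$ and do not contribute to $F_a$. By \eqref{light},
\[
4\cdot3^\kappa\le F_a(0)\le20,\qquad\e_a\le2\beta^\kappa+CM/n .
\]

Let $a\in Y$. The sum $\sum'$ contains the light wedges to $a$, which have $\lambda(a)=1$ and $\sigma(a)=0$. Unless $a$ is a hub, it also contains the heavy wedge with apex $a$, which has $\lambda(a)=0$. Hence
\[
F_a(0)=2M,\qquad\e_a\le\beta^\kappa .
\]
The directions of the light wedges to $a$ are well spread. Indeed, for a unit vector $\zeta$ and the wedge from $b\in X_a$ to $a$, we have $|\nabla'\ell\cdot\zeta|\ge\frac17\operatorname{dist}(b,a+\R\zeta)$. The covariance matrix of the uniform measure on $X_a$ tends to $\frac1{12}I$ as $n\to\infty$, uniformly in $a$. So for large $n$ the mean of $(\nabla'\ell\cdot\zeta)^2$ over $b\in X_a$ is at least $c$.

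Put $M_a:=1$ for $a\in X$ and $M_a:=M$ for $a\in Y$. In both cases \eqref{Phi2} now yields
\begin{equation}\label{well}
c_1M_a\min\{|\zeta|^2,1\}\le F_a(0)-F_a(\zeta)\le C_1M_a|\zeta|^2 ,
\end{equation}
where $c_1$ and $C_1$ depend only on $\kappa$. We may assume that $c_1\le\min\{\gamma,1\}$. Fix $\vartheta$ with $C_1\vartheta^2\le c_1/4$. By \eqref{scales}, $\e_a/(M_a\beta_a^2)\to0$ as $n\to\infty$, uniformly in $a\in Z$. We take $n$ so large that the terms with $\e_a$ in \eqref{Low2} and \eqref{Up2} are each at most $\frac18c_1M_a\beta_a^2$, and that $M\ge20$. Then
\begin{align}
u_{g,\tau}(x)&\ge H_\tau(a)-F_a(0)+c_1M_a\Big(\min\Big\{\frac{|x-a|^2}{\theta^2},1\Big\}-\frac18\beta_a^2\Big)-o(1),\label{Low3}\\
\avg_{D_a^\vartheta}u_{g,\tau}&\le H_\tau(a)-F_a(0)+\frac38c_1M_a\beta_a^2+o(1),\label{Up3}
\end{align}
where \eqref{Low3} holds as $\theta\to0$ and $x\to a$.

\smallskip
\textit{Step 6: the assumptions of Proposition \ref{p:fix} hold for small $\theta$}. Note that $q=0$ on $Z$, and that $\Psi_b\ge0$ on $Z$ for all $b$.

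(i) If $\tau_a=0$, then $H_\tau(a)\le t_0+\gamma/4$ by \eqref{cross}. For $a\in X$ we have $F_a(0)\ge t_0+\gamma$, so the right-hand side of \eqref{Up3} is at most $-\frac38\gamma+o(1)$. For $a\in Y$ it is at most $12-M+o(1)$. Both bounds are negative.

(ii) If $\tau_a=\tau_*$, then $H_\tau(a)\ge4M$, whereas $F_a(0)\le2M$. By \eqref{Low3}, $u_{g,\tau}\ge M-o(1)$ on $D_a$.

(iii) Suppose that (iii) fails along a sequence $\theta\to0$. By \eqref{outside} and homogeneity, there are $g$, $\tau$ and $x\in Q'\setminus\bigcup_aD_a$, all depending on $\theta$, such that $u_{g,\tau}(x)\le0$ and $\avg_{D_a^\vartheta}u_{g,\tau}\ge0$ for all $a$. Along a subsequence, $x\to x_*\in\overline{Q'}$. Estimate \eqref{far} holds with the same proof for $x_*\in\partial Q'$. Hence $x_*=a$ for some $a\in Z$. Since $|x-a|\ge\beta_a\theta$, subtracting \eqref{Up3} from \eqref{Low3} gives
\[
0\ge u_{g,\tau}(x)-\avg_{D_a^\vartheta}u_{g,\tau}\ge\tfrac12c_1M_a\beta_a^2-o(1),
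\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\textit{Step 1: the solution in $\R^3$}. Put $\kappa=2-\alpha$. Take $g$ and $\sum_{k=1}^NG_{A_k}\in\cV_3$ from Proposition \ref{p:cone}, and set
\[
\rho_0:=\rho_g,\qquad v_k:=u_g^{G_{A_k}},\qquad u:=v_1+\dots+v_N .
\]
By \eqref{split} and \eqref{goal}, Proposition \ref{p:loc} applies to $1_{B_R}\rho_0$ on $\Omega=B_R$ for every $R$. Hence $\rho_0$ has a density in $L^2_{\rm loc}(\R^3)$. It is non-zero and homogeneous of degree $\kappa-2=-\alpha$. Consequently each $v_k$ is continuous and lies in $W^{2,2}_{\rm loc}(\R^3)\subset W^{1,6}_{\rm loc}(\R^3)$. In summary,
\begin{equation}\label{system}
-\dive(A_k\nabla v_k)=\rho_0\ge0\quad(k=1,\dots,N),\qquad u\ge0,\qquad u\rho_0=0,\qquad u\not\equiv0 .
\end{equation}

\textit{Step 2: the confinement}. We regard these functions as functions on $\R^d$ which depend only on $(x_1,x_2,x_3)$, and we replace $A_k$ by the block matrix $\operatorname{diag}(A_k,I_{d-3})$. Then \eqref{system} holds on $\R^d$. Let $V:=\sum_kG_{A_k}\in\cV_d$. Take $0\le\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. After multiplying $\rho_0$ and all $v_k$ by one constant, $\rho:=\chi\rho_0$ is a probability density. Take a smooth $U_0\ge0$ which vanishes on $B_2$ and tends to $\infty$ at infinity, and define
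\[
U:=\chi u-V*\rho+U_0 .
\]
By the Cauchy--Schwarz inequality, $\rho$ gives mass $O(r^{d-3/2})$ to balls of radius $r$. Hence $V*\rho$ is bounded and continuous, $U$ satisfies \eqref{U}, and $E(\rho)<\infty$. Since $\chi v_k$ has compact support,
\[
U-U_0=\sum_kG_{A_k}*f_k,\qquad f_k:=-2A_k\nabla\chi\cdot\nabla v_k-v_k\dive(A_k\nabla\chi).
\]
Each $f_k$ lies in $L^6(\R^d)$ and is supported in $\{1\le|x|\le2\}$. Thus $U\in W^{2,6}_{\rm loc}(\R^d)$. It is smooth outside this shell and real-analytic on $B_1$.

\textit{Step 3: conclusion}. We have $V*\rho+U=\chi u+U_0\ge0$ everywhere, with equality $\rho$-a.e. By Proposition \ref{p:EL}, $\rho=\orho$. A non-zero function on $\R^3$ which is homogeneous of degree $-\alpha$ is not in $L^p$ near $0$ if $\alpha p\ge3$. Finally, $V*\orho=u-U$ on $B_1$, where $u\not\equiv0$ is homogeneous of degree $2-\alpha<1$ and $U$ is smooth. This gives the last assertion.
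\end{proof}

\section{Applications of Theorem \ref{t:main}}\label{s:appl}

Our first consequence concerns (A1) and (A2). It shows that interior $L^p$ estimates fail even among confining potentials which are smooth on all of $\R^d$.

\begin{cor}\label{c:est}
Let $V$, $U$ and $\alpha$ be as in Theorem \ref{t:main}. There are $U_j\in C^\infty(\R^d)$, equal to $U$ on $B_{1/2}$ and converging to $U$ uniformly on $\R^d$, whose minimisers $\orho_j$ satisfy $\|\orho_j\|_{L^{3/\alpha}(B_r)}\to\infty$ for every $r>0$.
\end{cor}

\begin{proof}
The function $U$ constructed in Section \ref{s:main} is continuous, and it is smooth outside a compact shell. We obtain $U_j$ by mollifying it near that shell. By \eqref{expand} and the minimality of $\orho_j$,
\[
\frac12\int\widehat V\,\big|\widehat{\orho_j}-\widehat{\orho}\big|^2\le E(\orho_j)-E(\orho)\le2\sup|U_j-U|\to0 .
\]
Hence $\orho_j\to\orho$ as distributions. A bounded subsequence in $L^{3/\alpha}(B_r)$ would therefore contradict Theorem \ref{t:main}.
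\end{proof}

The second consequence concerns (A3).

\begin{cor}[The obstacle problem for systems]
Let $\frac12<\kappa<1$. There are symmetric positive definite $3\times3$ matrices $A_1,\dots,A_N$ and a non-zero map $v\in W^{2,2}_{\rm loc}(\R^3;\R^N)$, homogeneous of degree $\kappa$, with the following property. On every ball $B$, the map $v$ minimises
\[
J(w)=\sum_{k=1}^N\int_BA_k\nabla w_k\cdot\nabla w_k
\]
among all $w\in v+H_0^1(B;\R^N)$ with $w_1+\dots+w_N\ge0$. Near the origin, $v$ is not Lipschitz continuous, and $v\notin W^{2,p}$ for $p\ge3/(2-\kappa)$.
\end{cor}

\begin{proof}
Take $v=(v_1,\dots,v_N)$ from \eqref{system}. For every competitor $w$, the convexity of $J$ gives
\[
J(w)-J(v)\ge2\sum_k\int_BA_k\nabla v_k\cdot\nabla(w_k-v_k)=2\int_B\rho_0\,(w_1+\dots+w_N-u)\ge0 .
\]
The last two claims follow from the homogeneity of $v$ and $\rho_0$.
\end{proof}

After a linear change of the unknowns, the constraint reads $w_1\ge0$. Hence the theorems of \cite{BS,Fr} do not extend to strongly elliptic systems, even if the coefficients are constant, the obstacle is zero, and only one component is constrained.

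\end{document}
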